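\documentclass{article}

\usepackage{amsmath}
\usepackage{amssymb}
\usepackage{amsthm}

\newcommand{\F}{\mathbb{F}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\p}{\mathfrak{p}}
\newcommand{\q}{\mathfrak{q}}
\newcommand{\K}{\overline{K}}
\newcommand{\Lb}{\overline{L}}
\newcommand{\inj}{\hookrightarrow}
\newcommand{\leg}[2]{\bigl(\tfrac{#1}{#2}\bigr)}

\newtheorem{theorem}{Theorem}
\numberwithin{theorem}{section}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}

\newtheorem*{NU}{Neukirch-Uchida}
\newtheorem*{CS}{Corato-Sa\"idi}
\newtheorem*{Mao}{Mao}
\newtheorem*{MainIntro}{Conditional $m$-step Hom-Form}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\numberwithin{equation}{section}

\title{A Short Proof of the $m$-step Solvable Hom-Form for Number Fields}
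\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
In 2023, Corato and Sa\"idi showed that, under two conditions, a homomorphism between the maximal $(m+3)$-step solvable Galois groups of two number fields is induced at level $m$ by a unique embedding of fields. We give a short proof of their theorem by following the action of the Galois group on square roots. Its main inputs are Hasse's norm theorem for quadratic extensions and Chebotarev's density theorem, and it quotes no result from anabelian geometry. It uses only $m+2$ steps and the first of the two conditions.
\end{abstract}

\section*{Notation and Definitions}
\begin{itemize}
\item $K$ and $L$ are number fields, with algebraic closures $\K$ and $\Lb$ (which we do not identify) and absolute Galois groups $G_K$ and $G_L$. The group of a Galois extension $k'/k$ is written $G(k'/k)$.
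\item Homomorphisms of profinite groups are continuous and subgroups are closed. We write $\langle g,h,\dots\rangle$ for the closed subgroup generated by $g,h,\dots$. For a prime number $l$, the component of $g$ in the pro-$l$ factor of $\langle g\rangle$ is $g_l$.
\item $G[n]$ is the $n$-th term of the closed derived series of $G=G[0]$, and $G^n=G/G[n]$. A homomorphism $\sigma_n:G_K^n\to G_L^n$ induces homomorphisms $\sigma_j:G_K^j\to G_L^j$ for $j\le n$.
\item $K_n$ is the fixed field of $G_K[n]$, and $L_n$ is that of $G_L[n]$. Thus $K_1$ contains all roots of unity. By Kummer theory, for $n\ge1$ the field $K_{n+1}$ is obtained by adjoining to $K_n$ all roots of all its elements.
\item An embedding $\tau:L_m\inj K_m$ is \emph{compatible} with $\sigma_m$ if $\tau\sigma_m(g)=g\tau$ for all $g\in G_K^m$. The same word is used for absolute Galois groups.
\item A prime of an algebraic extension of $\Q$ is a non-archimedean place. A prime $\p$ of $\K$ has decomposition and inertia groups $D_\p\supseteq I_\p$ in $G_K$. It has \emph{degree one} if the completion of $K$ at $\p$ is $\Q_p$.
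\item Let $H\subseteq G_K^m$ be a subgroup, with inverse image $\widetilde H$ in $G_K^{m+1}$. Following \cite{S-T} and \cite{C-S}, $H$ is a \emph{$(\star_l)$-subgroup} if it is an extension of $\Z_l$ by $\Z_l$ and the inflation map $H^2(H,\F_l)\to H^2(\widetilde H,\F_l)$ is non-zero.
\item $\sigma_m$ satisfies \emph{condition $(\dagger)$} if it is injective on each $(\star_l)$-subgroup, for each $l$. This is the form used in the introduction of \cite{C-S}. Definition 3.1 of that paper asks that $(\star_l)$-subgroups be mapped onto $(\star_l)$-subgroups. That implies injectivity, since these groups are torsion-free compact $l$-adic Lie groups of dimension $2$. So our results cover both forms.
\end{itemize}

\section*{Introduction}

An embedding $\Lb\inj\K$ which sends $L$ into $K$ gives, by restriction, a homomorphism $G_K\to G_L$. Birational anabelian geometry asks which homomorphisms arise in this way. For isomorphisms the answer is classical (\cite{Neu}, \cite{UchidaIsom}):

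\begin{NU}
Every isomorphism $G_K\to G_L$ is compatible with exactly one isomorphism $\Lb\to\K$.
\end{NU}

Sa\"idi and Tamagawa \cite{S-T} proved an analogue for those isomorphisms $G_K^m\to G_L^m$ which lift to isomorphisms at level $m+3$. In another direction, Uchida \cite{UchidaHom} treated homomorphisms which map decomposition groups onto open subgroups of decomposition groups, and conjectured that an open image is enough. The two directions meet in the following result (\cite{C-S}, Theorem 6.1):

\begin{CS}
Let $m\ge2$. Suppose that a homomorphism $\sigma_{m+3}:G_K^{m+3}\to G_L^{m+3}$ has image containing $G_L^{m+3}[m-1]$, and that $\sigma_m$ satisfies $(\dagger)$. Then $\sigma_m$ has open image, exactly one embedding $L_m\inj K_m$ is compatible with it, and this embedding sends $L$ into $K$.
\end{CS}

Their proof builds a map of primes from the local theory of \cite{S-T}, and studies it through norms and densities. The embedding is then found by Uchida's method, which solves an embedding problem with kernel a power of a group ring and computes in that ring. Uniqueness takes a second embedding problem.

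There is by now another approach. Hoshi \cite{Hoshi} showed that an open homomorphism of solvably closed Galois groups comes from the fields if it preserves the cyclotomic characters, and Mao and Sa\"idi \cite{M-S} gave an $m$-step version. A proof of Uchida's conjecture appeared in the preprint \cite{OAI}, after which Mao obtained the following (\cite{Mao}, Theorems 1 and 2):

\begin{Mao}
For $m\ge2$ and a homomorphism $\sigma_{m+2}:G_K^{m+2}\to G_L^{m+2}$, the following are equivalent: {\rm(a)} $\sigma_2$ has open image; {\rm(b)} $\sigma_{m+2}$ preserves the cyclotomic characters; {\rm(c)} there is an embedding, necessarily unique, compatible with $\sigma_m$.
\end{Mao}

Openness is a conclusion in the theorem of Corato and Sa\"idi. The shortest route to that theorem which we can extract from the literature is to deduce (b) from $(\dagger)$ by the local theory, and then to use (b)$\Rightarrow$(c). The proof of this implication rests on three earlier bodies of work. These are the recognition and separation of decomposition groups in \cite{S-T}, the results of \cite{C-S} on torsion and on $(\star_l)$-subgroups, and Hoshi's theorem that a Frobenius-preserving map between abelianised Galois groups modulo $2$ comes from a field embedding (\cite{Hoshi}, Corollary 2.8).

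The purpose of this paper is to give a direct proof which needs none of these. We prove the following statement (Theorem \ref{Main}), which contains that of Corato and Sa\"idi:

\begin{MainIntro}
Let $m\ge2$, and let $\sigma_{m+2}:G_K^{m+2}\to G_L^{m+2}$ be a homomorphism such that $\sigma_m$ satisfies $(\dagger)$. Then $\sigma_m$ has open image, exactly one embedding $L_m\inj K_m$ is compatible with it, and this embedding sends $L$ into $K$.
\end{MainIntro}

The main simplification is in the construction of the embedding. Take a finite Galois subextension $E$ of $L_m/L$, and let $E^*$ be the field generated by the square roots of its elements. The group $G_K$ acts on the embeddings $E^*\inj\K$. Extend each of the finitely many embeddings of $E$ to $E^*$. A comparison of Legendre symbols shows that the stabilisers of these extensions cover an open subgroup of $G_K$, so one of the stabilisers is open. But all embeddings with open stabiliser agree on $E$. Their common restriction is therefore fixed by the whole of $G_K$. This argument is in Section 3. The one local statement it needs is proved in Sections 1 and 2, and uniqueness is proved in Section 4.

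Several of the ideas are borrowed.
Lemma \ref{Fixed} is the quadratic case of Neukirch's Brauer group argument \cite{Neu}, and Lemma \ref{Separate} is F.~K.~Schmidt's approximation argument (see \cite{NSW}, XII.1, for both). Together they take the place of \cite{S-T}, Proposition 1.22.
Reading off a Frobenius element from its action on tame inertia is standard.
The use of $2$-Sylow subgroups at primes of degree one, and of Frobenius elements modulo squares, follows Hoshi, and Lemma \ref{Rigid} is a form of the faithfulness statement in \cite{Hoshi}, Theorem 2.6. For earlier reconstructions of fields from characters, see \cite{CdSLMS} and \cite{Smit}.
That two extra steps suffice was found by Mao, whose Lemma 3.1 is the counterpart of our Proposition \ref{Local} under hypothesis (b).
For isomorphisms of absolute Galois groups, Solomatin \cite{Solomatin} also replaces embedding problems by Kummer theory, while keeping the structure of Uchida's argument.
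Our contribution is the proof rather than the statement. In particular, we have not seen the covering argument of Proposition \ref{Cover} or the proof of Theorem \ref{Unique} used for this problem.

\section{Structure of the Decomposition Groups}

We begin by listing the textbook results that we use, apart from basic Galois theory, Kummer theory and group cohomology.

\begin{itemize}
\item \emph{Hasse's norm theorem} (\cite{ANT}, VI.4.5). Let $k$ be a number field and $a,b\in k^\times$. The Hilbert symbol $(a,b)_v$ is $1$ at almost all places $v$, and it is $1$ at all places if and only if $b$ is a norm from $k(\sqrt a)$.
\item \emph{Chebotarev's theorem} (\cite{ANT}, VII.13.4). In a finite abelian extension $k'/k$ of number fields, each element of $G(k'/k)$ is the Frobenius of a set of unramified primes of $k$ of positive Dirichlet density.
\item \emph{The approximation theorem} (\cite{ANT}, II.3.4). Given finitely many inequivalent non-trivial absolute values on a field, and an element of the field for each, some single element approximates all of them as closely as desired.
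\item \emph{The tame character} (\cite{Serre}, IV, \S2). Let $k'/k$ be a finite Galois extension of number fields, and $\q$ a prime of $k'$ with residue characteristic $r$ and uniformiser $\pi$. Then $\theta(g)=g\pi/\pi\bmod\q$ defines a homomorphism from the inertia group to the multiplicative group of the residue field, whose kernel is an $r$-group. It is independent of $\pi$, so $\theta(hgh^{-1})=h\,\theta(g)$ for $h$ in the decomposition group.
\item \emph{The tame quotient for $\Q_p$} (\cite{NSW}, 7.5.2 and 7.5.3). Let $\p$ be a prime of $\K$ of degree one above $p$. The subgroup $P$ of $D_\p$ fixing the $n$-th roots of $1$ and of $p$, for all $n$ prime to $p$, is a normal pro-$p$ subgroup. We have $I_\p/P\cong\prod_{l\ne p}\Z_l$ and $D_\p/I_\p\cong\widehat\Z$, and a Frobenius lift acts on $I_\p/P$ as the $p$-th power map.
\item \emph{The Schur-Zassenhaus theorem} (\cite{RZ}, 2.3.15). In a profinite group, a normal subgroup whose order is prime to its index has a complement, and any two complements are conjugate.
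\end{itemize}

From here to the end of Section 4 we fix $m\ge2$ and a homomorphism $\sigma_{m+2}:G_K^{m+2}\to G_L^{m+2}$ such that $\sigma_m$ satisfies $(\dagger)$. \textbf{We let $G_K$ act on $L_{m+2}$ through $\sigma_{m+2}$}, and write $gx$ both for this action and for the natural action on $\K$. An embedding $L_m\inj K_m$ is then compatible with $\sigma_m$ exactly when it is $G_K$-equivariant.

\begin{lemma}\label{Tame}
Let $\p$ be a prime of $\K$ of degree one above $p$.
\begin{enumerate}
\item There are a Frobenius lift $\phi\in D_\p$ and an element $t\in I_\p$ such that $\langle t\rangle\cong\prod_{l\ne p}\Z_l$ and $\phi t\phi^{-1}=t^p$.
\item For $l\ne p$, every pro-$l$ subgroup of $D_\p$ acts faithfully on $L_m$.
\end{enumerate}
\end{lemma}
\begin{proof}
1. Let $\langle t\rangle$ be a complement of $P$ in $I_\p$. All complements are conjugate in $I_\p$, so any Frobenius lift can be multiplied by an element of $I_\p$ so as to normalise $\langle t\rangle$. It then acts on $\langle t\rangle\cong I_\p/P$ as the $p$-th power map.

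2. It is enough to treat an $l$-Sylow subgroup $S$ of $D_\p$. This is an extension of $\Z_l$ by $\Z_l$, and $S\cap P=1$. Since $K_2$ contains all roots of $1$ and of $p$, the group $S$ maps isomorphically onto its image $H\subseteq G_K^m$. This isomorphism factors through $\widetilde H$. Hence $\widetilde H\to H$ has a section, and inflation is injective on
\[H^2(H,\F_l)\cong H^1(\Z_l,H^1(\Z_l,\F_l))\cong\F_l.\]
So $H$ is a $(\star_l)$-subgroup, and $\sigma_m$ is injective on it.
\end{proof}

\section{Construction of a Corresponding Prime}

In this section $\p$ is a prime of $\K$ of degree one above an odd prime number $p$, and we assume that $D_\p$ fixes $\sqrt{-1}\in L_1$. Take $\phi$ and $t$ as in Lemma \ref{Tame}, and set
\[s=\phi_2,\qquad u=t_2,\qquad S=\langle s,u\rangle=\langle u\rangle\rtimes\langle s\rangle.\]
Then $S$ is a pro-$2$ group whose Frattini quotient is $(\Z/2\Z)^2$, with basis $s,u$. As $S$ acts faithfully on $L_m$, Kummer theory provides $\alpha,\beta\in L_m^\times$ with
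\begin{equation}\label{Signs}
s\alpha=-\alpha,\qquad u\alpha=\alpha,\qquad s\beta=\beta,\qquad u\beta=-\beta.
\end{equation}
Put $a=\alpha^2$ and $b=\beta^2$.

\begin{lemma}\label{Fixed}
The group $S$ fixes a prime of $L_{m+1}$.
\end{lemma}
\begin{proof}
Let $F$ be the fixed field of $S$ in $L_{m+1}$. It contains $a$, $b$ and $\sqrt{-1}$, and by \eqref{Signs} the group $G(F(\alpha,\beta)/F)$ is the Frattini quotient of $S$.

We first show that $b$ is not a norm from $F(\alpha)$ to $F$. Suppose that $b=y\cdot sy$ with $y\in F(\alpha)$, and let $z\in L_{m+2}$ be a square root of $y$. Since $u$ fixes $y$, the group $\langle u\rangle$ acts on $\{\pm z\}$. Its two generators $u$ and $s^{-1}us$ multiply $z$ by the same sign. So $u$ multiplies $z$ and $sz$ by the same sign, and fixes $z\cdot sz=\pm\beta$. This contradicts \eqref{Signs}.

For a number field $k$ with $\Q(a,b,\sqrt{-1})\subseteq k\subseteq F$, let $X_k$ be the set of places of $k$ at which the symbol $(a,b)$ is $-1$. This set is finite and contains no archimedean place. It is non-empty by Hasse's norm theorem. A trivial Hilbert symbol stays trivial in an extension, so the $X_k$ form a projective system under restriction. An element of the limit is a prime $v$ of $F$.

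In the completion of each $k$ at $v$ we have $(a,ab)=(a,-1)(a,b)=(a,b)=-1$, so none of $a$, $b$, $ab$ is a square there. Hence $v|_k$ has only one extension to $k(\alpha,\beta)$, and therefore $v$ has only one extension to $F(\alpha,\beta)$. Let $\q$ be a prime of $L_{m+1}$ above $v$. Its stabiliser in $S$ maps onto the Frattini quotient $G(F(\alpha,\beta)/F)$, and so equals $S$.
\end{proof}

\begin{lemma}\label{Separate}
Any two primes $\q,\q'$ of $L_{m+1}$ fixed by $u$ agree on $L_m$.
\end{lemma}
\begin{proof}
Let $F'$ be the fixed field of $u$ in $L_m$; it contains $b$. The primes of $L_m$ above a given prime of $F'$ are permuted transitively by $\langle u\rangle$. So it suffices to show that $\q$ and $\q'$ agree on $F'$.

If $x\in F'$ and $|1-x|_\q<|4|_\q$, then $u$ fixes $\sqrt x\in L_{m+1}$. Indeed, otherwise the isometry $u$ would exchange $1+\sqrt x$ and $1-\sqrt x$. Both would then have absolute value $|1-x|_\q^{1/2}<|2|_\q$, although their sum is $2$. The same holds for $\q'$.

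If $\q$ and $\q'$ differed on $F'$, we could choose $x\in F'$ close to $1$ at $\q$ and close to $b$ at $\q'$. Then $u$ would fix $\sqrt x$ and $\sqrt{b/x}$, hence $\beta$, contrary to \eqref{Signs}.
\end{proof}

\begin{proposition}\label{Local}
The element $s\in D_\p$ fixes a prime $\q$ of $L_{m+1}$ above $p$, and it acts non-trivially on the subfield $\F_{p^2}$ of the residue field, both at $\p$ and at $\q$.
\end{proposition}
\begin{proof}
Let $\q$ be a prime fixed by $S$, let $\bar\q$ be its restriction to $L_m$, and let $r$ be its residue characteristic. Both primes have residue field $\overline\F_r$, because $L_m$ contains all roots of unity. The elements $\phi$ and $t$ normalise $\langle u\rangle$, so $u$ fixes $\phi\q$ and $t\q$. By Lemma \ref{Separate}, the group $\langle\phi,t\rangle$ fixes $\bar\q$. In particular $\phi$ acts on $\overline\F_r$ as the $e$-th power of $x\mapsto x^r$, for some $e\in\widehat\Z$.

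Let $l\nmid 2pr$ be a prime number, and put $\gamma=\phi t_l\phi^{-1}t_l^{-1}=t_l^{\,p-1}\ne1$. Being a commutator, $\gamma$ acts trivially on $\overline\F_r$. By Lemma \ref{Tame}, it acts non-trivially on some finite Galois subextension of $L_m/L$. The tame character of that extension at $\bar\q$ sends $\gamma$ to a root of unity $\zeta\ne1$ of $l$-power order. From $\phi\gamma\phi^{-1}=\gamma^p$ we get $\phi\zeta=\zeta^p$, and so
\begin{equation}\label{Congruence}
r^e=p\quad\text{in }\F_l^\times.
\end{equation}
By Chebotarev's theorem for $\Q(\sqrt p,\sqrt r)/\Q$, we may choose $l$ such that $\leg pl=-1$ and, if $r\ne p$, such that $\leg rl=1$. Then \eqref{Congruence} forces $r=p$ and $e\notin2\widehat\Z$.

Thus $\phi$ acts non-trivially on $\F_{p^2}$ at $\bar\q$, as it does at $\p$. The same is true of $s$, since every quadratic character of $\langle\phi\rangle$ takes the same value at $\phi$ and at $s=\phi_2$.
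\end{proof}

\section{Existence of the Embedding}

Let $E$ be a finite Galois extension of $L$ with $\sqrt{-1}\in E\subseteq L_m$, and put
\[E^*=E(\sqrt x:x\in E)\subseteq L_{m+1}.\]
This field is Galois over $L$. So $G_K$ acts on the set of embeddings $\rho:E^*\inj\K$ by $(g\cdot\rho)(y)=g\rho(g^{-1}y)$, and the stabilisers are closed subgroups.

\begin{definition}
An embedding $E^*\inj\K$ is \emph{almost equivariant} if its stabiliser is open in $G_K$.
\end{definition}

\begin{lemma}\label{Rigid}
Any two almost equivariant embeddings $\rho,\rho':E^*\inj\K$ agree on $E$.
\end{lemma}
\begin{proof}
Choose a finite extension $M$ of $K$ such that $G_M$ fixes $\rho$, $\rho'$ and every element of $E$. Then $\rho(E)$ and $\rho'(E)$ lie in $M$. For $x\in E$, each element of $G_M$ multiplies $\rho(\sqrt x)$ and $\rho'(\sqrt x)$ by the same sign, so $\rho(x)\rho'(x)$ is a square in $M$.

Embed $M$ in $\Q_p$, using a prime number $p$ which splits completely in $M$. Suppose that $\delta=\rho'(x)-\rho(x)\ne0$ for some $x\in E$. Adding a rational number to $x$ does not change $\delta$. As $\Q$ is dense in $\Q_p$, we may therefore assume that $v_p(\rho(x))=v_p(\delta)+1$. Then $v_p(\rho'(x))=v_p(\delta)$, and the square $\rho(x)\rho'(x)$ has odd valuation, which is absurd.
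\end{proof}

\begin{proposition}\label{Cover}
There is an almost equivariant embedding $E^*\inj\K$.
\end{proposition}
\begin{proof}
Extend each of the $d=[E:\Q]$ embeddings $E\inj\K$ to $E^*$ in any way, and call the extensions $\rho_1,\dots,\rho_d$. Choose a finite Galois extension $N\subset\K$ of $\Q$ which contains $K$ and all the $\rho_i(E)$, and such that $G_N$ acts trivially on $E$.

We claim that \emph{every $g\in G_N$ fixes one of the $\rho_i$}. This will prove the proposition. Indeed, if finitely many closed subgroups cover $G_N$, then one of them has an interior point, and so is open.

Suppose that $g\in G_N$ fixes none of the $\rho_i$. For each $i$ there is then an $x_i\in E^\times$ with a square root $y_i$ such that $g\rho_i(y_i)\ne\rho_i(gy_i)$. In other words, the quadratic characters
\[\chi_i:G_N\to\{\pm1\},\qquad \chi_i(h)=\frac{hy_i}{y_i}\cdot\frac{h\rho_i(y_i)}{\rho_i(y_i)},\]
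all take the value $-1$ at $g$. Apply Chebotarev's theorem to $g$ and the extension of $N$ cut out by the $\chi_i$. The primes of $N$ which lie above completely split prime numbers have density one. So we obtain a prime $\p$ of $\K$ above an odd prime number $p$ such that:
\begin{itemize}
\item $p$ splits completely in $N$, so that $\p$ has degree one and $D_\p\subseteq G_N$;
\item each $x_i$ is a unit at all primes of $E$ above $p$;
\item each $\chi_i$ restricts to the non-trivial unramified quadratic character of $D_\p$.
\end{itemize}
Since $D_\p$ fixes $\sqrt{-1}\in E$, Proposition \ref{Local} provides $s\in D_\p$ and a prime $\q$ above $p$. By the third property, $\chi_i(s)=-1$ for all $i$.

The group $G(N/\Q)$ permutes the primes of $N$ above $p$ transitively. So, for some $i$, the embedding $\rho_i|_E$ pulls $\p$ back to $\q|_E$. This prime of $E$ has residue field $\F_p$. Hence there is an integer $c$ prime to $p$ with
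\[x_i\equiv c\pmod\q,\qquad\rho_i(x_i)\equiv c\pmod\p.\]
The residues of $y_i$ at $\q$ and of $\rho_i(y_i)$ at $\p$ are square roots of $c$ in $\F_{p^2}$. By Proposition \ref{Local}, $s$ multiplies each of them by $\leg cp$. As $p$ is odd, a sign is determined by its residue, and we get $\chi_i(s)=\leg cp^2=1$. This contradiction proves the claim.
\end{proof}

\begin{theorem}\label{Existence}
There is a $G_K$-equivariant embedding $\tau:L_m\inj K_m$.
\end{theorem}
\begin{proof}
Let $\rho:E^*\inj\K$ be almost equivariant. For $g\in G_K$, the stabiliser of $g\cdot\rho$ is conjugate to that of $\rho$, so it is open. By Lemma \ref{Rigid}, $g\cdot\rho$ and $\rho$ agree on $E$. This says that $\rho|_E$ is $G_K$-equivariant.

As $E$ varies, the sets of equivariant embeddings $E\inj\K$ thus form a projective system of non-empty finite sets. An element of the limit is an equivariant embedding $\tau:L_m\inj\K$. Its image lies in $K_m$, because $G_K[m]$ acts trivially on $L_m$.
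\end{proof}

\section{Uniqueness of the Embedding}

Lemma \ref{Rigid} already gives uniqueness on $L_{m-1}$. For the last step we use the fact that a number field has only finitely many roots of unity.

\begin{theorem}\label{Unique}
Any two $G_K$-equivariant embeddings $\tau,\tau':L_m\inj K_m$ are equal.
\end{theorem}
\begin{proof}
If $E$ is as in Section 3 and $E\subseteq L_{m-1}$, then $E^*\subseteq L_m$, so $\tau$ and $\tau'$ agree on $E$ by Lemma \ref{Rigid}. Since $m\ge2$, these fields $E$ exhaust $L_{m-1}$. So $\tau$ and $\tau'$ agree on $L_{m-1}$, and in particular on all roots of unity.

The field $L_m$ is generated by elements $y$ such that $x=y^n$ lies in $L_{m-1}^\times$ for some $n\ge1$. Given such a $y$, choose a finite extension $M$ of $K$ such that $G_M$ fixes $x$. Let $w$ be the number of roots of unity in $M$, and choose $z\in\Lb$ with $z^w=y$. As $z$ is a root of $x$, it lies in $L_m$. Put $\zeta=\tau'(z)/\tau(z)$. This is a root of unity, since $\zeta^{nw}=\tau'(x)/\tau(x)=1$.

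For $g\in G_M$, the quotient $gz/z$ is a root of unity, so $\tau$ and $\tau'$ agree on it. Hence
\[g\zeta=\frac{\tau'(gz)}{\tau(gz)}=\frac{\tau'(z)}{\tau(z)}=\zeta.\]
Thus $\zeta\in M$, and $\tau'(y)/\tau(y)=\zeta^w=1$.
\end{proof}

\section{The Conditional $m$-step Hom-Form}

It remains to put the pieces together.

\begin{theorem}\label{Main}
Let $K,L$ be number fields, let $m\ge2$, and let $\sigma_{m+2}:G_K^{m+2}\to G_L^{m+2}$ be a homomorphism such that $\sigma_m$ satisfies $(\dagger)$. Then exactly one embedding $\tau:L_m\inj K_m$ satisfies $\tau\sigma_m(g)=g\tau$ for all $g\in G_K^m$. Moreover $\tau(L)\subseteq K$, and $\sigma_m(G_K^m)$ is open in $G_L^m$.
\end{theorem}
\begin{proof}
Existence and uniqueness are Theorems \ref{Existence} and \ref{Unique}. Let $\widetilde L\supseteq L$ be the fixed field in $L_m$ of the closed subgroup $\sigma_m(G_K^m)$. By equivariance $G_K$ fixes $\tau(\widetilde L)$ pointwise, so $\tau(\widetilde L)\subseteq K$. Hence $\tau(L)\subseteq K$ and $\widetilde L/L$ is finite, which means that $\sigma_m(G_K^m)$ is open.
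\end{proof}

The theorem of Corato and Sa\"idi follows by applying Theorem \ref{Main} to the homomorphism $\sigma_{m+2}$ induced by $\sigma_{m+3}$. Their hypothesis on the image of $\sigma_{m+3}$ is not needed.

\begin{remark}
The same proof gives the implication (b)$\Rightarrow$(c) in Mao's theorem. Condition $(\dagger)$ was used only to obtain \eqref{Signs} and \eqref{Congruence}. Suppose instead that $\sigma_{m+2}$ preserves the cyclotomic characters. Then $G_K$ acts in the same way on the roots of unity of $L_1$ and of $K_1$, which gives \eqref{Congruence}. It therefore also acts in the same way on the square roots of rational numbers in the two fields. So if $c$ is an integer with $\leg cp=-1$, then \eqref{Signs} holds with $\alpha=\sqrt c$ and with $\beta$ equal to whichever of $\sqrt p$ and $\sqrt{cp}$ is fixed by $s$.
\end{remark}

\end{document}
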